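# Effective Permeability of Lognormal Porous Media at Arbitrary Variance from Multiscale Variational Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the effective conductivity $K_{ef}$ of an isotropic lognormal medium in dimension $d\ge3$, with no restriction on the log-variance $\sigma^2$. Let $K_g$ be the geometric mean and $v_n$ the part of $\sigma^2$ carried by the $n$th octave of wave numbers. We prove that $\ln(K_{ef}/K_g)$ lies between two multiples of $\sum_n\min(v_n,\sqrt{v_n})$, with constants depending only on $d$. The upper bound holds for every isotropic covariance of a continuous ergodic field. The lower bound holds whenever the spectral density is radially nonincreasing. We also prove that the Landau–Lifshitz–Matheron formula gives $\ln K_{ef}$ with error at most $C\sum_n v_n^2$. That formula is therefore accurate at large variance if every octave is weak, but it fails as $\sigma\to\infty$ for every fixed correlation function. For Gaussian and exponential covariances, $\ln(K_{ef}/K_g)$ grows like $\sigma$.

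## 1 Introduction

The hydraulic conductivity of a geological formation can vary over many orders of magnitude and on many length scales. It is commonly modelled as the exponential of a Gaussian random field. Large-scale flow is then governed by one number, the effective conductivity, which one would like to express through the covariance of the field.

Perturbation theory does this when the log-variance $\sigma^2$ is small. Gluzman and Sornette [1] resummed the known terms to obtain formulas intended for large $\sigma^2$. Their formulas carry no error estimates, and they identified the true behavior as $\sigma^2\to\infty$ as an important missing input.

We determine the order of this behavior, and of the crossover leading to it, uniformly in the covariance. The controlling parameter is the variance per octave. A weak octave contributes to $\ln K_{ef}$ in proportion to its variance, and a strong octave in proportion to its standard deviation. Up to constant factors these contributions add, without any separation of scales.

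Section 2 formulates the problem, reviews earlier work and states the results. Section 3 sets out the general tools. Section 4 sums the contributions of weak octaves, and Section 5 treats octaves of any strength. Section 6 gives a closed formula and applies it to particular covariances. Section 7 lists open questions.

## 2 Problem formulation and known results

### 2.1 Basic equations

Steady flow obeys $\nabla\cdot(K\nabla u)=0$ in $\mathbb R^d$, $d\ge3$, with $K=K_ge^Y$. We choose units with $K_g=1$. Throughout, $Y$ is a centered stationary Gaussian field with continuous sample paths, and
$$\mathbb E\,Y(x)Y(0)=\int e^{ik\cdot x}\mu(dk).$$
The measure $\mu$ is rotation invariant, has mass $\sigma^2$, and satisfies $\mu(\{0\})=0$. It then has no atoms, so $Y$ is ergodic.

Let $Y_n$ be the part of $Y$ with $2^n\le|k|<2^{n+1}$, $n\in\mathbb Z$. These *octaves* are smooth and independent. Their variances $v_n$ sum to $\sigma^2$.

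For a unit vector $e$, the Dirichlet and Thomson principles [2] read
$$K_{ef}=\min_F\mathbb E\,e^{Y}|F|^2,\qquad K_{ef}^{-1}=\min_J\mathbb E\,e^{-Y}|J|^2. \tag{1}$$
Here $F=\nabla u$ is stationary and curl-free with $\mathbb EF=e$, and $J$ is stationary and divergence-free with $e\cdot\mathbb EJ=1$.

We take the first formula as the definition, and recall why the second holds although $Y$ is unbounded. Fields of finite energy are locally square integrable, and by Hölder's inequality they have moments of every order $p<2$. Put $u_r(x)=u(rx)/r$, with suitable additive constants. By the ergodic theorem and Rellich's theorem, almost surely as $r\to\infty$,
$$\nabla u_r\rightharpoonup e\ \text{ in }L^p_{loc}\ \ (p<2),\qquad u_r\to e\cdot x\ \text{ in }L^q_{loc}\ \ \Big(q<\frac{2d}{d-2}\Big). \tag{2}$$
Integration by parts against a cutoff then gives $\mathbb E[F\cdot J]=\mathbb EF\cdot\mathbb EJ$. For the minimizing $F$, the flux $e^YF$ is divergence-free, so $e\cdot\mathbb E[e^YF]=K_{ef}$. The second formula follows from the Cauchy–Schwarz inequality.

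We write $\gamma=\frac12-\frac1d$ and $Q(x,L)=\{y:|y-x|_\infty\le L\}$. The positive constants $c,C$ depend only on $d$.

### 2.2 Expansions and other earlier work

The Landau–Lifshitz–Matheron (LLM) conjecture [3] is $K_{ef}=e^{\gamma\sigma^2}$. It is exact for $d=1,2$. For $d=3$ it is correct through order $\sigma^4$ [4], while the term of order $\sigma^6$ depends on the covariance [5]. The approximants of [1] are built from these terms. At second order, the direct approximant grows like $(\sigma^2)^{1.218}$ and the $1/d$ approximant like $\sigma^4$.

The LLM formula also arises from formal renormalization [6] and from iterated homogenization over many widely separated scales [7]. The closest rigorous work is that of Armstrong, Bou-Rabee and Kuusi [8]. They treat sums of independent rescaled copies of one finite-range field, not necessarily Gaussian, at sufficiently weak disorder. They obtain the LLM exponent to leading order, as well as a scaling limit and a regularity theory that we do not address.

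For strong disorder on a single scale, critical path analysis [9,10] links $\sigma^{-1}\ln K_{ef}$ to a percolation level. For smooth Gaussian fields, this level is known to be finite under weak decay of correlations [11]. It is known to be positive in $d\ge3$ under positivity and decay assumptions [12]. We know of no earlier estimate covering arbitrarily many scales of arbitrary strength.

### 2.3 Effective conductivity at arbitrary variance

Set
$$\Lambda=\sum_{n}\min(v_n,\sqrt{v_n}).$$

**Theorem 1.** *For every field as in Section 2.1,*
$$\big|\ln K_{ef}-\gamma\sigma^2\big|\le C\sum_n\min(v_n^2,v_n).$$

**Theorem 2.** *For every such field, $0\le\ln K_{ef}\le C\Lambda$. If $\mu(dk)=S(|k|)\,dk$ with $S$ nonincreasing, then*
$$c\Lambda\le\ln K_{ef}\le C\Lambda .$$

The monotonicity condition holds for the Gaussian covariance and all its scale mixtures, including the exponential and Matérn covariances.

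## 3 General formulation of the method

We use four tools. The first removes octaves at a known cost.

**Lemma 1.** *If $\tilde Y$ is the sum of finitely many octaves of $Y$, then*
$$|\ln K_{ef}(Y)-\ln K_{ef}(\tilde Y)|\le\tfrac12\operatorname{Var}(Y-\tilde Y).$$

*Proof.* Insert the two minimizers for $\tilde Y$ into (1). They are independent of $Y-\tilde Y$. ∎

The second is a substitute for the planar duality between $Y$ and $-Y$ [3,13]. In three or more dimensions one can gain by pairing $Y$ with a different copy of itself.

**Lemma 2.** *Let $Y'$ have the same law as $Y$, with arbitrary joint law, and let $\lambda>0$. Suppose that almost surely there is a Lipschitz function $w$ such that $w-x_3$ is bounded and*
$$\lambda|\nabla w|\le e^{(Y+Y')/2}\quad\text{a.e.}$$
*Then $K_{ef}\ge\lambda$.*

*Proof.* Let $u$ be the optimal potential for $Y$ in direction $e_1$, and $u'$ the one for $Y'$ in direction $e_2$. Put $D=\det(\nabla u,\nabla u',\nabla w,e_4,\dots,e_d)$. Then
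$$\lambda|D|\le\tfrac12\big(e^{Y}|\nabla u|^2+e^{Y'}|\nabla u'|^2\big).$$
Large-scale averages of the right side tend to $K_{ef}$, by the ergodic theorem applied to each field separately.

Now rescale as in (2). The functions $w_r$ are uniformly Lipschitz and converge uniformly to $x_3$. Hence $dw_r\wedge du'_r=d(w_r\,du'_r)$ converges weakly in $L^p_{loc}$ to $dx_3\wedge dx_2$, for every $p<2$. By the strong convergence in (2), $d(u_r\,du'_r\wedge dw_r)$ converges in distributions to $dx_1\wedge dx_2\wedge dx_3$. Thus smooth large-scale averages of $D$ tend to 1. ∎

The choice $Y'=-Y$, $w=x_3$ gives the classical bound $K_{ef}\ge1$.

The third tool turns information about paths into a function $w$. Let $U$ be a cube or $\mathbb R^d$. Call a closed set $G$ *$(\theta,L)$-thick in $U$* if every rectifiable path in $U$ whose endpoints are at sup-distance at least $L$ has length at least $\theta L$ in $G$.

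**Lemma 3.** *If $G$ is $(\theta,L)$-thick in $U$, then for each $i$ there is a Lipschitz function $w$ on $U$ with $|w-x_i|\le L$ and $|\nabla w|\le\theta^{-1}\mathbf 1_G$ a.e.*

*Proof.* Let $\rho(y,x)$ be the infimum of the length in $G$ over paths in $U$ from $y$ to $x$. Cutting a path into successive pieces of displacement $L$ gives $\rho(y,x)\ge\theta(|x-y|_\infty-L)$. Take $w(x)=\inf_{y\in U}[y_i+\theta^{-1}\rho(y,x)]$. ∎

The last tool constructs pairs for Lemma 2. Its scalar step is a variant of the Gaussian fixed point walk of Liu, Sah and Sawhney [14].

**Lemma 4.** *Consider a procedure with $R$ rounds. In round $r$ one chooses countably many functions $f_{rj}$ with disjoint supports and $0<\|f_{rj}\|_2\le1/(2\sqrt R)$, and then receives numbers $s_{rj}$. The choices may depend measurably on earlier rounds. One can generate $s_{rj}\in\{\pm1,\dots,\pm4\}$ and two white noises $W,W'$ such that*
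$$W+W'=\sum_{r,j}s_{rj}f_{rj}.$$

*Proof.* For $0<h\le\frac12$, we first construct standard normal variables $\xi,\xi'$ with $(\xi+\xi')/h\in\{\pm1,\dots,\pm4\}$.

Condition on $\xi$ modulo $h$. The conditional weights are $p_i\propto e^{-(x_0+ih)^2/2}$, $i\in\mathbb Z$, with $|x_0|\le h/2$. They decrease away from $i=0$, and $p_0\le p_1+p_{-1}$.

For each $i\ge2$, pair the mass $p_{i+1}-p_{i+2}+p_{i+3}-\cdots$ at site $i$ with an equal mass at $i+1$. Do the same on the left. This exhausts the sites $|i|\ge3$, and none of the five remaining masses exceeds half their total. Lay these out as consecutive arcs of a circle and pair antipodal points. We have coupled $\xi$ with a copy lying between one and four sites away. Let $\xi'$ be minus that copy.

In round $r$, apply this independently for each $j$, with $h=\sqrt R\|f_{rj}\|_2$. Put $\hat f_j=f_{rj}/\|f_{rj}\|_2$ and
$$W_r=\sum_j\xi_j\hat f_j+W^\perp,\qquad W'_r=\sum_j\xi'_j\hat f_j-W^\perp,$$
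where $W^\perp$ is a fresh white noise on the orthogonal complement of the $\hat f_j$. Given the past, both $W_r$ and $W'_r$ are white noises. So the $W_r$ are independent, and so are the $W'_r$. Take $W=R^{-1/2}\sum_rW_r$ and $W'=R^{-1/2}\sum_rW'_r$. ∎

## 4 Summation over weak octaves

We prove Theorem 1. Fix a small $v_*=v_*(d)\le\frac18$. By Lemma 1, removing the octaves with $v_n>v_*$ changes $\ln K_{ef}-\gamma\sigma^2$ by at most the allowed error. Removing a far tail changes it arbitrarily little. We may therefore assume $Y=\sum_{n=n_0}^{n_1}Y_n$ with $0\le v_n\le v_*$.

### 4.1 Trial fields

Building trial fields scale by scale is a familiar idea; see [15]. We do it by composing maps, which serves both principles in (1). Upper signs refer to the first principle and lower signs to the second.

Put $\phi_n=\nabla(-\Delta)^{-1}Y_n$ and $\Phi_n(z)=z\pm\phi_n(z)$. For the upper sign, let $B_n$ be the Jacobian matrix of $\Phi_{n_0}\circ\dots\circ\Phi_n$. For the lower sign, let it be the cofactor matrix of that Jacobian. Then
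$$B_n(z)=B_{n-1}(\Phi_n(z))A_n(z),\qquad B_{n_0-1}=I,$$
where $A_n=I+\nabla\phi_n$ or $A_n=\operatorname{cof}(I-\nabla\phi_n)$, respectively. Both matrices are symmetric.

Every minor of $\nabla\phi_n$ is the divergence of a stationary field with finite moments, and so has mean zero. Thus $\mathbb EA_n=I$, and by independence $\mathbb EB_n=I$. The rows of $B_n$ are stationary. They are gradients for the upper sign, and divergence-free for the lower sign by Piola's identity. Hence (1) gives
$$K_{ef}^{\pm1}\le\frac1d\operatorname{tr}P_{n_1}(0),\qquad P_n(z)=\mathbb E\Big[e^{\pm\sum_{m\le n}Y_m(0)}B_n(z)^TB_n(z)\Big]. \tag{3}$$
Conditioning on $Y_n$ gives the exact recursion
$$P_n(z)=\mathbb E\big[e^{\pm Y_n(0)}A_n(z)\,P_{n-1}(z\pm\phi_n(z))\,A_n(z)\big]. \tag{4}$$

### 4.2 Estimate of the recursion

We show by induction that, as quadratic forms,
$$P_n(z)\le\exp(b_n+\varepsilon_n4^n|z|^2)\,I,\qquad 0\le\varepsilon_n\le1,$$
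starting from $b_{n_0-1}=\varepsilon_{n_0-1}=0$. Put $y=Y_n(0)$ and $\zeta=2^n\phi_n(z)$. By (4),
$$P_n(z)\le e^{b_{n-1}+\frac12\varepsilon_{n-1}4^n|z|^2}\;\mathbb E\big[e^{\pm y+\frac12\varepsilon_{n-1}|\zeta|^2}A_n(z)^2\big]. \tag{5}$$

Expand the integrand to third order in the centered Gaussian vector $(y,\zeta,\nabla\phi_n(z))$. Each of its three parts has mean square at most $v_n$. Odd terms have mean zero. For $v_*$ small, the remainder has expectation $O(v_n^2)$, uniformly in $z$.

It remains to compute the quadratic terms. The quadratic part of $A_n$ has mean zero. The linear part $A^{(1)}$ is obtained from $Y_n$ by the Fourier multiplier $\mp\Pi(k)$. Here $\Pi$ is the orthogonal projection onto $k$ for the upper sign, and onto $k^\perp$ for the lower sign. Its spherical average is $\tau I$, where $\frac12-\tau=\pm\gamma$. Therefore $\mathbb E(A^{(1)})^2=\tau v_nI$, and
$$\mathbb E[\pm yA^{(1)}]=-\int_{2^n\le|k|<2^{n+1}}\Pi(k)\cos(k\cdot z)\,\mu(dk)\le\big(-\tau+2\cdot4^n|z|^2\big)v_nI.$$
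The expectation in (5) is thus at most
$$\big(1\pm\gamma v_n+\tfrac12\varepsilon_{n-1}v_n+4v_n4^n|z|^2+Cv_n^2\big)I.$$
The induction closes with
$$\varepsilon_n=\tfrac12\varepsilon_{n-1}+4v_n\le8v_*,\qquad b_n=b_{n-1}\pm\gamma v_n+\tfrac12\varepsilon_{n-1}v_n+Cv_n^2.$$
Finally,
$$\sum_n\varepsilon_{n-1}v_n=4\sum_{m<n}2^{m+1-n}v_mv_n\le8\sum_nv_n^2.$$
So (3) gives $\pm\ln K_{ef}\le\pm\gamma\sigma^2+C\sum_nv_n^2$. This proves Theorem 1. ∎

## 5 Octaves of arbitrary strength

We now prove Theorem 2.

### 5.1 Upper bound

By Lemma 1, we may remove all octaves with $v_n\le1$ at a cost of at most $\Lambda/2$. If none remain, we are done.

Put $M=32$ and group the finitely many remaining octaves into bands $M^{-i}\le|k|<M^{1-i}$. Call $i$ *active* if its band is nonempty, and let $N$ be the number of active indices. Then $Y=\sum_it_iZ_i$, with independent $Z_i$ of unit variance, and
$$N\le T:=\sum_it_i\le\Lambda.$$
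We have
$$|\mathbb EZ_i(x)Z_i(0)|\le CM^i/|x|,\qquad \mathbb E\sup_{Q(0,2M^i)}|Z_i|\le C. \tag{6}$$
The first bound holds because the Fourier transform of the uniform measure on the unit sphere is $O(1/|x|)$ for $d\ge3$. The second follows from Sobolev's inequality.

We will show that $G=\{Z_i\le A\text{ for all active }i\}$ is thick, for a large constant $A=A(d)$. The argument adapts the binary tree renormalization used in correlated percolation [16].

**Scales.** For an integer $m$ not less than the first active index, let $i(m)$ be the largest active index not exceeding $m$. List as $m_0<m_1<\cdots$ those $m$ for which $m-i(m)$ is a perfect square, including zero. Level $l$ has length $L_l=M^{m_l}$ and *age* $j_l=\sqrt{m_l-i(m_l)}$. Levels of age zero are called active.

We have $M\le L_{l+1}/L_l\le M^{2j_l+1}$, with equality on the right unless level $l+1$ is active. Consequently, uniformly in $l$,
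$$\theta_l:=\prod_{h<l}(1-11L_h/L_{h+1})\ge c^N. \tag{7}$$

Call a point $x$ *$l$-bad* if at least one of the following holds:

- (a) Level $l$ is active and $Z_{m_l}>A$ somewhere in $Q(x,L_l)$.
- (b) $l\ge1$ and $Q(x,L_l)$ contains two $(l-1)$-bad points at sup-distance greater than $10L_{l-1}$.

**Paths.** Let $G_l=\{Z_i\le A\text{ for all active }i\le m_l\}$. We claim that if $x$ is not $l$-bad, then any path from $x$, stopped on reaching $\partial Q(x,L_l)$, has length at least $\theta_lL_l$ in $G_l$.

This is clear for $l=0$. For $l\ge1$, let $x^{(a)}$ be the first point of the path at sup-distance $aL_{l-1}$ from $x$. Since (b) fails, at most 11 of these points are $(l-1)$-bad. The induction hypothesis therefore applies to at least $L_l/L_{l-1}-11$ of the pieces from $x^{(a)}$ to $x^{(a+1)}$. Since (a) fails, $G_l$ and $G_{l-1}$ agree in $Q(x,L_l)$. The claim follows.

**Probability of bad points.** Suppose a given cube of the grid $L_l\mathbb Z^d$ contains an $l$-bad point. Unfolding the definition gives a binary tree of points. A node satisfying (a) is a leaf, and every other node has two children one level lower. Replace each node of level $h$ by the grid cube of side $L_h$ containing it.

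A tree with $b$ leaves has fewer than $2b$ nodes and one of at most $4^b$ shapes. Given its parent, a node of age $j$ has at most $(4M^{2j+1})^d$ positions. Each node of age $j\ge1$ has two children of age $j-1$, so at most $2^{1-j}b$ nodes have age $j$. Since $\sum_j(2j+1)2^{-j}<\infty$, there are at most $C^b$ trees of cubes with $b$ leaves. Also $b\ge2^{j_l}$.

Triple each leaf cube about its center. By (a), the field of that level exceeds $A$ somewhere in the tripled cube.

Suppose two leaves of level $h$ have their last common ancestor at level $h+g$. Each tripled cube lies within $2L_{h+g-1}$ of the corresponding child of that ancestor. By (b), the two cubes are at least $L_{h+g-1}\ge M^{g-1}L_h$ apart. We count only trees with this separation property. For a given leaf and a given $g$, there are at most $2^g$ such partners. Leaves of different levels involve independent fields.

Fix such a tree. Choose one point in each tripled cube and add the corresponding field values. By (6), the variance of the sum is at most
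$$b\Big(1+C\sum_{g\ge1}2^gM^{1-g}\Big)\le Cb,$$
and its supremum over all choices has mean at most $Cb$.

The Borell–TIS inequality [17] says that the supremum of a bounded centered Gaussian process with variances at most $s^2$ exceeds its mean by $t$ with probability at most $e^{-t^2/2s^2}$. Our supremum therefore exceeds $Ab$ with probability at most $e^{-c(A-C)^2b}$. For $A$ large, a union bound shows that the given grid cube contains an $l$-bad point with probability at most $\sum_{b\ge2^{j_l}}2^{-b}$. This tends to zero as $l\to\infty$.

**Conclusion.** Fix an integer $R$. With probability tending to one as $l\to\infty$, the cube $U=Q(0,RL_l)$ has no $l$-bad point, so $G$ is $(c^N,L_l)$-thick in $U$. Lemma 3 then gives $w$ with $|w-x_1|\le L_l$ and $|\nabla w|\le c^{-N}\mathbf 1_G$.

Let $J=e^Y\nabla u$ be the optimal flux in direction $e_1$. Let $\eta$ be a fixed smooth, compactly supported probability density, rescaled to $U$. Since $\nabla\cdot J=0$ and $Y\le AT$ on $G$,
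$$\int\eta J_1=\int\eta\,J\cdot\nabla w+\int(w-x_1)J\cdot\nabla\eta\le c^{-N}e^{AT/2}\int\eta\,e^{-Y/2}|J|+L_l\int|J||\nabla\eta|.$$
Letting $l\to\infty$, the ergodic theorem gives
$$K_{ef}\le c^{-N}e^{AT/2}K_{ef}^{1/2}+CR^{-1}\mathbb E|J|.$$
Letting $R\to\infty$ gives $\ln K_{ef}\le AT+CN\le C\Lambda$. ∎

### 5.2 Lower bound: decomposition of the field

Assume now that $S$ is nonincreasing, and put
$$a_n=2^{nd}\big(S(2^n)-S(2^{n+1})\big).$$
Then
$$\sum_n2^{-nd}a_n\mathbf 1_{|k|\le2^n}\le S(|k|),\qquad v_n\le C\sum_{i\ge0}2^{-id}a_{n+i}. \tag{8}$$
The function $g(v)=\min(v,\sqrt v)$ is subadditive, and $g(tv)\le\sqrt t\,g(v)$ for $t\le1$. Hence $\Lambda\le C\sum_ng(a_n)$. It therefore suffices to prove, for some $a_*=a_*(d)$, the two estimates
$$\ln K_{ef}\ge c\sum_{n:\,a_n\ge a_*}\sqrt{a_n}, \tag{9}$$
$$\ln K_{ef}\ge c\sum_n\min(a_n,1). \tag{10}$$
By splitting into residue classes, we may restrict each sum to a finite set $\mathcal N$ of indices with $a_n>0$ and mutual gaps at least $q$. We are free to choose $q=q(d)$.

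Fix a Schwartz function $\kappa\ge0$ with integral 1 and Fourier transform supported in the unit ball. By (8), we can realize the field as
$$Y(x)=X(x)+\sum_{n\in\mathcal N}\sqrt{a_n}\,(\kappa*W_n)(2^nx),$$
with independent white noises $W_n$ and an independent centered Gaussian field $X$.

Generate pairs $(W_n,W'_n)$ by Lemma 4 in increasing order of $n$, each conditionally on the earlier pairs. The $W_n$ are then independent, and so are the $W'_n$. Define $Y'$ by the same formula, using $-X$ and the $W'_n$. It has the law of $Y$, and
$$Y+Y'=\sum_{n\in\mathcal N}\sqrt{a_n}\,(\kappa*F_n)(2^nx),\qquad F_n=W_n+W'_n. \tag{11}$$
The remainder $X$ cancels, however large its variance. We make one choice of the $F_n$ for (9) and another for (10).

### 5.3 Lower bound: strong octaves

We make $F_n$ positive outside a sparse set. Divide space into cubic cells of side $L=2^p$. In each cell, the unit cubes play a tournament with $R=pd$ rounds, in which the *losers* advance.

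In round $r=0,\dots,R-1$, pair the remaining cubes. For a pair $E,E'$, use the function $\alpha5^r(\mathbf 1_E-\mathbf 1_{E'})$ in Lemma 4, where $\alpha=\alpha(L,d)>0$ is small enough for that lemma. The winner is the cube whose value increases.

Before round $r$, every value is at least $-4\alpha\sum_{i<r}5^i=-\alpha(5^r-1)$. A winner gains at least $\alpha5^r$, and so leaves with value at least $\alpha$. Thus $F_n\ge\alpha$ except on one unit cube per cell, and everywhere
$$|F_n|\le\alpha5^R=\alpha L^{d\log_25}.$$

Put $\theta=4^{-d-1}$. Surround each final loser by a concentric open cube of side $\theta L$, called an obstacle. Since $\kappa$ decays faster than any power, we can fix $L=L(d)$ so large that $\kappa*F_n\ge\alpha/2$ outside the obstacles.

A cube $Q(x,L)$ meets at most $4^d$ obstacles. Divide it into $1/\theta$ concentric shells of width $\theta L$. Each obstacle meets at most three shells, so some shell meets none. Hence every path of displacement $L$ contains an obstacle-free subpath of displacement at least $\theta L$.

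Now scale the obstacles of index $n$ by $2^{-n}$, and choose $q$ with $2^{-q}\le\theta$. If $n'$ is the next index in $\mathcal N$, the free subpath at index $n$ contains $\theta2^{n'-n}$ successive pieces of displacement $L2^{-n'}$. The same argument applies to each piece. By induction, the complement $G$ of all obstacles is $(\theta^{|\mathcal N|},L2^{-\min\mathcal N})$-thick in $\mathbb R^d$.

On $G$ we have $Y+Y'\ge\frac\alpha2\sum_{\mathcal N}\sqrt{a_n}$ by (11). Lemmas 3 and 2 give
$$\ln K_{ef}\ge\sum_{n\in\mathcal N}\Big(\frac\alpha4\sqrt{a_n}-\ln\frac1\theta\Big).$$
This proves (9) for $a_*$ large. ∎

### 5.4 Lower bound: weak and moderate octaves

For (10) we cannot afford a fixed loss per octave. We instead build $w$ from small corrugations, in the manner of Nash's iteration [18].

**One step.** Let $w$ be smooth, with $\nabla w\ne0$ and $|\nabla^2w|\le\beta|\nabla w|$. Then $\nu=\nabla w/|\nabla w|$ and $\ln|\nabla w|$ are $\beta$-Lipschitz.

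Fix a smooth $\chi$ with values in $[0,1]$, supported in $(-1,1)^d$ and equal to 1 on $[-\frac12,\frac12]^d$. Let $\varepsilon,\delta\in(0,1)$ be small. For $j\in\mathbb Z^d$, let $\lambda_j\in\{1,\dots,2^d\}$ label the class of $j$ modulo 2, and set
$$\chi_j(x)=\chi(\varepsilon x-j),\qquad\nu_j=\nu(j/\varepsilon),\qquad\omega_j=\lambda_j\nu_j\cdot x,$$
$$\psi_j=\lambda_j^{-1}\chi_j\sin\omega_j,\qquad f_j=\nu_j\cdot\nabla\psi_j.$$
Write $\kappa_\varepsilon=\varepsilon^{-d}\kappa(\cdot/\varepsilon)$. Given any numbers $s_j$ with $1\le|s_j|\le4$, define $V=\delta V_1+\delta^2V_2$ by
$$V_1=\kappa_\varepsilon*\sum_js_j\psi_j\nu_j,\qquad V_2=\frac14{\sum_{i,j,\pm}}'s_is_j\chi_i\chi_j\frac{\sin(\omega_i\pm\omega_j)}{\lambda_i\pm\lambda_j}\,\nu_j.$$
The primed sum runs over ordered pairs with $\chi_i\chi_j\not\equiv0$, and omits the minus sign when $i=j$. Distinct overlapping patches have distinct labels, so every denominator has modulus at least 1. Uniformly in $\varepsilon$, we have $|V|+|\nabla V|+|\nabla^2V|\le C\delta$.

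**Lemma 5.** *There are $\varepsilon,\delta_0>0$, depending only on $d$, such that for $\delta\le\delta_0$ the function $w_+(x)=w(x+V(x))$ has nonvanishing gradient and satisfies*
$$\ln|\nabla w_+|\le\ln|\nabla w|+\delta\,\kappa_\varepsilon*\sum_js_jf_j-\frac{\delta^2}8+C\beta\delta, \tag{12}$$
$$|\nabla^2w_+|\le(2\beta+C\delta)|\nabla w_+|. \tag{13}$$

*Proof.* Nonvanishing and (13) follow from the chain rule for small $\delta$.

For (12), put $\tilde\nu=\nu(x+V(x))$ and $p_m=(\nabla V_m)^T\tilde\nu$ for $m=1,2$. Then
$$\nabla w_+(x)=|\nabla w(x+V)|\,(\tilde\nu+\delta p_1+\delta^2p_2).$$
The logarithm of the first factor is at most $\ln|\nabla w(x)|+C\beta\delta$. For the second factor,
$$\ln|\tilde\nu+\delta p_1+\delta^2p_2|=\delta\,\tilde\nu\cdot p_1+\delta^2\Big(\tilde\nu\cdot p_2+\tfrac12|p_1|^2-(\tilde\nu\cdot p_1)^2\Big)+O(\delta^3). \tag{14}$$
Here and below, the implied constants do not depend on $\varepsilon$.

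For $y\in\operatorname{supp}\chi_j$ we have $|\nu_j-\tilde\nu|\le\beta(C/\varepsilon+|x-y|)$. Also $\nabla\psi_j=\chi_j\cos\omega_j\,\nu_j+O(\varepsilon)$. The function $H=\sum_js_j\chi_j\cos\omega_j$ is bounded and Lipschitz, uniformly in $\varepsilon$. It follows that
$$\tilde\nu\cdot p_1=\kappa_\varepsilon*\sum_js_jf_j+O(\beta/\varepsilon),\qquad p_1=H\tilde\nu+O(\varepsilon+\beta/\varepsilon).$$
Differentiating $V_2$ and using the product formula for cosines gives
$$\tilde\nu\cdot p_2=\tfrac12H^2-\tfrac14\sum_js_j^2\chi_j^2+O(\varepsilon+\beta/\varepsilon).$$
The terms in $H^2$ cancel in (14), which becomes
$$\delta\,\kappa_\varepsilon*\sum_js_jf_j-\frac{\delta^2}4\sum_js_j^2\chi_j^2+O(\delta\beta/\varepsilon+\delta^2\varepsilon+\delta^3).$$
Since $\sum_js_j^2\chi_j^2\ge1$, fixing $\varepsilon$ and $\delta_0$ small gives (12). ∎

**Iteration.** Start from $w=x_3$. For each $n\in\mathcal N$ in increasing order, apply Lemma 5 in the variable $\varepsilon2^nx$, with $\delta_n=c_0\min(\sqrt{a_n},1)$. Obtain the $s_j$ from Lemma 4, with one round per class modulo 2, so that
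$$F_n(z)=\frac{2\delta_n}{\sqrt{a_n}}\sum_js_jf_j(\varepsilon z).$$
Both lemmas apply if $c_0=c_0(d)$ is small. By (11), the convolution terms in (12) add up to exactly $(Y+Y')/2$.

Let $\beta_n$ be the value of $\beta$ before step $n$, in the variable of that step. The first value is zero. For consecutive $n<n'$ in $\mathcal N$, (13) gives $\beta_{n'}\le2^{-q}(2\beta_n+C\delta_n)$. Hence $\sum\beta_n\delta_n\le C2^{-q}\sum\delta_n^2$ for $q\ge2$.

For $q$ large, summing (12) gives
$$\ln|\nabla w|\le\frac{Y+Y'}2-\frac1{16}\sum_{n\in\mathcal N}\delta_n^2.$$
There are finitely many steps, so $w$ is Lipschitz and $w-x_3$ is bounded. Lemma 2 gives (10). This completes the proof of Theorem 2. ∎

## 6 A closed formula and particular covariances

### 6.1 An approximant with error bounds

Restoring units, define
$$K^*=K_g\exp\Big[\Big(\frac12-\frac1d\Big)\sum_n\frac{v_n}{\sqrt{1+v_n}}\Big].$$
By Theorem 1, for every admissible covariance with $\sigma>0$,
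$$\frac{\ln(K_{ef}/K_g)}{\ln(K^*/K_g)}=1+O\big(\max_nv_n\big)\qquad\text{as }\max_nv_n\to0,$$
however large $\sigma^2$ is. By Theorem 2, for nonincreasing spectral densities this ratio lies between $c$ and $C$ at all variances.

### 6.2 Fixed correlation function

Return to $K_g=1$ and write $v_n=\sigma^2\pi_n$, with fixed weights satisfying $\sum_n\pi_n=1$. In this subsection, constants may depend on the correlation function.

*The LLM formula always fails at large variance.* By dominated convergence, $\Lambda/\sigma^2=\sum_n\min(\pi_n,\sqrt{\pi_n}/\sigma)\to0$. Thus
$$\ln K_{ef}=o(\sigma^2)\qquad(\sigma\to\infty)$$
for every correlation function allowed in Section 2.1. No rate of decay of correlations is needed.

*Gaussian and exponential covariances.* These are the two cases treated in [1]. Up to scaling, their spectral densities are $e^{-|k|^2}$ and $(1+|k|^2)^{-(d+1)/2}$. In both cases $\sum_n\sqrt{\pi_n}<\infty$, so
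$$e^{c_1\sigma}\le K_{ef}\le e^{c_2\sigma}\qquad(\sigma\ge1)$$
with $c_1,c_2>0$. Any approximant growing like a power of $\sigma^2$ therefore underestimates $K_{ef}$ by a factor tending to infinity. The LLM formula overestimates it by such a factor.

*Other growth laws.* Among nonincreasing spectral densities, $\ln K_{ef}=O(\sigma)$ holds if and only if $\sum_n\sqrt{\pi_n}<\infty$, by monotone convergence.

For $1<s<2$, take $S\propto|k|^{-d}(\ln(1/|k|))^{-2/s}$ on a small ball and $S=0$ outside it. Then $\pi_{-n}\asymp n^{-2/s}$ for large $n$. Splitting the sum at $n=\sigma^s$ gives $\ln K_{ef}\asymp\sigma^s$. So every growth exponent in $[1,2)$ occurs, and the general bound $o(\sigma^2)$ cannot be improved by a power.

### 6.3 Scale-invariant media

Take $S\propto\max(|k|,2^{-N})^{-d}$ for $|k|\le1$ and $S=0$ otherwise. Let $v$ be the variance of each of the $N$ octaves in the scaling range. Uniformly in $N\ge1$ and $v>0$,
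$$\frac{\ln K_{ef}}N\asymp\min(v,\sqrt v),\qquad\frac{\ln K_{ef}}N=\gamma v+O(v^2+v/N).$$
The second estimate agrees with the weak-disorder exponent of [8]. The first holds at every disorder strength, and shows that for $d\ge3$ the exponent crosses over from order $v$ to order $\sqrt v$.

## 7 Future directions

We have not computed the constants in Theorem 2. It fixes the order of $\ln K_{ef}$, and does not provide numerical values for a single-scale medium at moderate variance. A natural next step is to identify the sharp coefficient of $\sqrt v$ in Section 6.3, if one exists.

The proof of the lower bound applies to any $\mu$ that dominates a nonincreasing radial density, with $\Lambda$ computed from that density. We do not know whether $\ln K_{ef}\ge c\Lambda$ holds for all isotropic spectra, including singular ones. Anisotropic and non-Gaussian media also remain to be treated.
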